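\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\k}{\mathbf{k}}
\newcommand{\surf}{\mathbf{S}}
\newcommand{\cov}{\widetilde{\mathbf{S}}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coker}{\operatorname{coker}}
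\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}

\begin{document}

\title[A geometric model for twisted clannish algebras]{A geometric model for the module category of a twisted clannish algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a square-tiled punctured surface to each twisted clannish algebra. This class contains the skew-gentle algebras, the string algebras and the clannish algebras with idempotent loops, together with deformations of them of the kind found in biserial algebras. Over an arbitrary field, we parametrize all indecomposable modules by permissible curves with local systems, realize the Auslander-Reiten translation as a tagged rotation, and prove an intersection-dimension formula for every pair of indecomposable modules. As an application, support $\tau$-tilting modules correspond to maximal collections of non-crossing curves.
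\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Curves on surfaces describe many tame categories of representations. Fomin, Shapiro and Thurston \cite{FST} introduced tagged arcs on punctured surfaces to model cluster algebras, and Qiu and Zhou \cite{QZ} identified their intersection numbers with dimensions of extension groups in the cluster category. An approach through orbifolds is due to Amiot and Plamondon \cite{AP}. Baur and Coelho Sim\~oes \cite{BS1} gave a surface model for the module category of any gentle algebra, and He, Zhou and Zhu \cite{HZZ} extended it to the skew-gentle algebras of Gei{\ss} and de la Pe\~na \cite{GP}. The main theorem of \cite{HZZ} has three parts: tagged permissible curves parametrize a class $\mathcal S$ of indecomposable modules, the Auslander-Reiten translation $\tau$ is the tagged rotation, and intersection numbers compute $\dim\Hom(M,\tau N)+\dim\Hom(N,\tau M)$. The field is algebraically closed, and the only band modules in $\mathcal S$ are those at the mouths of tubes of rank two.

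Parts of this picture have since been enlarged. Gei{\ss} \cite{G2}, building on \cite{G1}, computed the above sum in terms of words for all indecomposable modules over a skew-gentle algebra in characteristic different from two. Qiu, Zhang and Zhou \cite{QZZ} described perfect complexes by curves with local systems and proved an intersection formula for arcs. For string algebras there is the model of \cite{BS2}, in which the curves of compatible modules may cross, so that each crossing has to be tested against the relations. On the algebraic side, the modules over clannish algebras were classified by Crawley-Boevey \cite{CB1}, Bondarenko \cite{B} and Deng \cite{De}. Biserial algebras are tame \cite{CB2}, and Vila-Freyer and Crawley-Boevey \cite{VC} described them by deforming the relations of special biserial algebras.

The aim of this paper is to prove all three parts of the theorem of \cite{HZZ} for all indecomposable modules, over every field, and for a class of algebras which combines special loops, zero relations of any length and the deformations of \cite{VC}. Let $A_0=S\oplus J$ be a clannish algebra with idempotent special loops, where $S$ is semisimple and $J$ is the radical. Let $\theta$ be any $S$-bimodule endomorphism of $J$ such that $\theta(J^2)=0=J\theta(J)J$ and $1+\theta$ is invertible. The product $u*v=(u+\theta u)v$ on $J$ defines a new algebra $A_\theta$, which we call \emph{twisted clannish}. Our main result is the following.

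\begin{thmx}[Corollary~\ref{cor:main} and Theorem~\ref{thm:tau}]\label{thm:A}
Let $A$ be a twisted clannish algebra over a field $\k$. There is a square-tiled punctured surface $\surf$, with a marking of some of its squares, such that the following hold.
\begin{enumerate}
\item There is a bijection $(\gamma,L)\mapsto M(\gamma,L)$ from the decorated permissible curves on $\surf$ other than the columns (see Definition~\ref{def:dec}) to the isoclasses of all indecomposable $A$-modules.
\item If $M(\gamma,L)$ is not projective, then
$$\tau M(\gamma,L)\cong M(\rho(\gamma,L)),$$
where $\rho$ is the tagged rotation (see Definition~\ref{def:rot}).
\item For any two such curves, not necessarily distinct, and $M_i=M(\gamma_i,L_i)$,
$$\Int((\gamma_1,L_1),(\gamma_2,L_2))=\dim_\k\Hom(M_1,\tau M_2)+\dim_\k\Hom(M_2,\tau M_1),$$
where $\Int$ is the intersection number (see Definition~\ref{def:int}).
\end{enumerate}
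\end{thmx}

Each summand in (3) is also computed separately. The surface has one square for each nonzero path, so zero relations change its boundary and leave the rule for counting crossings alone. When $\theta=0$, in particular for string algebras, every crossing is counted. A twist singles out finitely many closed curves, which may pass through punctures. It affects only the curves that coil along them, and crossings between parallel coils of opposite types are not counted.

For $\theta=0$, part (1) is a geometric form of the classification in \cite{B,CB1,De}, and part (2) corresponds to the hook rules of \cite{BR,G1}. For $\theta\ne0$ the class contains every basic biserial algebra over an algebraically closed field, up to socles of projective-injective modules (Proposition~\ref{prop:class}), and also algebras which are neither clannish nor biserial (Section~\ref{sec:ex}). We do not treat special loops with an irreducible polynomial, or arbitrary quotients of twisted clannish algebras.

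As an application we obtain the following.

\begin{thmx}[Corollary~\ref{cor:tilt}]
The basic support $\tau$-tilting $A_\theta$-modules are in bijection with the generalized dissections of $\surf$, and the set of these does not depend on $\theta$.
\end{thmx}

The paper is organized as follows. In \S1 we define the algebras, their surfaces and the permissible curves. In \S2 we study a matrix problem in which extensions are counted by crossings. In \S3 we build the surface one square at a time and prove (1) and (3) together. In \S4 we deduce (2). In \S5 we treat $\tau$-tilting theory, and \S6 contains an example.

Throughout, $\k$ is an arbitrary field, modules are finite dimensional right modules, and paths are composed from left to right. We write $N_n(\omega)$ for the Jordan block of size $n$ with eigenvalue $\omega$.

\section{Twisted clannish algebras and their geometric realization}

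\subsection{Twisted clannish algebras}

The following presentation is modelled on the one given by Burban and Drozd \cite{BD} for skew-gentle algebras.

\begin{definition}
A \emph{fan datum} consists of
\begin{itemize}
\item a finite quiver $H$ in which each point is the start of at most one arrow and the target of at most one arrow;
\item an involution $h\mapsto\bar h$ on the points of $H$;
\item a finite set $Z$ of nontrivial paths of $H$ which contains the arrows and is closed under nontrivial subpaths.
\end{itemize}
The components of $H$ are called \emph{fans}, and the orbits $\{h,\bar h\}$ are called \emph{vertices}. A vertex is \emph{special} if $h=\bar h$. Put $n_h=2$ in this case and $n_h=1$ otherwise.
\end{definition}

Let $S$ be the product, over the vertices, of the algebras of diagonal $n_h\times n_h$ matrices. For $z\in Z$ let $J_z$ be the $S$-bimodule of $n_{s(z)}\times n_{t(z)}$ matrices, and put $J=\bigoplus_zJ_z$. The algebra $A_0=S\oplus J$ is defined by matrix multiplication $J_v\times J_w\to J_{vw}$ if $vw\in Z$, and by $J_vJ_w=0$ otherwise. We number the two primitive idempotents at a special vertex by $0$ and $1$. We may assume that the quiver obtained from $H$ by identifying $h$ with $\bar h$ is connected.

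\begin{definition}
A \emph{twist} is an $S$-bimodule endomorphism $\theta$ of $J$ such that $\theta(J^2)=0$, $J\theta(J)J=0$ and $1+\theta$ is invertible. Write $u^+=u+\theta u$. The \emph{twisted clannish algebra} $A_\theta$ is the $S$-bimodule $S\oplus J$ with the product $u*v=u^+v$ on $J$.
\end{definition}

The product is associative, since $(u*v)*w=u^+vw=u^+v^+w=u*(v*w)$. Call $z\in Z$ \emph{extreme} if $Z$ contains no path $xzc$ with $x,c$ arrows. The condition $J\theta(J)J=0$ says that $\theta(J)$ lies in the sum of the $J_z$ with $z$ extreme.

\begin{proposition}\label{prop:class}
\begin{enumerate}
\item Every finite dimensional clannish algebra with idempotent special loops is of the form $A_0$. This applies to skew-gentle algebras and to string algebras.
\item Let $\k$ be algebraically closed and let $B$ be a basic biserial algebra. The quotient of $B$ by the socles of certain indecomposable projective-injective modules is twisted clannish.
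\end{enumerate}
\end{proposition}

\begin{proof}
(1) Such an algebra is given by a quiver, relations $\epsilon^2=\epsilon$ for the special loops, and zero relations which neither begin nor end with a special loop nor contain its square. At most two arrows start, and at most two end, at each vertex, and an ordinary arrow has at most one nonzero continuation on each side \cite{CB1}. A vertex with a special loop therefore has at most one ordinary arrow in and one out, and their product is zero. Make these vertices special. Split every other vertex into two points, so that each nonzero composition takes place at one of them. Let $Z$ consist of the nonzero paths with the special loops erased. Send $\epsilon$ to $\operatorname{diag}(1,0)$ and an ordinary arrow $a$ to $vw\in J_a$. Here $v=(1,-1)^T$ if $s(a)$ is special, $w=(1,1)$ if $t(a)$ is special, and they are $1$ otherwise. At a special vertex $wv=0$ and $w\epsilon v=1$, so this is a homomorphism. It takes the basis of nonzero paths without $\epsilon^2$ to a basis.

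(2) We use the structure theorem of \cite{VC}. It says that $B=\k Q/I$ with $I$ admissible, where $Q$ arises from a quiver $H$ as above by identifying each $h$ with some $\bar h\neq h$, and that the following holds. Call the paths of $H$ good. If a path $ac$ of length two is not good, then $(a-d_a)c\in I$, where $d_a$ is a scalar multiple of a nontrivial good path from $\overline{s(a)}$ to $\overline{t(a)}$. If $d_a=\omega a'$ and $d_{a'}=\omega'a$, then $\omega\omega'\ne1$. Put $d_a=0$ when there is no such $c$.

Suppose that $d_a$ is a nonzero multiple of $b$ and that $xbc$ is good. From $(x-d_x)ac=0$ we get $xbc=d_xbc$. If $d_x=\omega wy$ with $y$ an arrow, then $yb=d_yb$, and $d_y$ is zero or of the form $\omega'w'x$. So either $xbc=0$, or $xbc=\omega\omega'ww'\,xbc$. Since $1-\omega\omega'ww'$ is invertible, $xbc=0$ in both cases. Let $Z$ be the set of nontrivial good paths which are nonzero in $B$. Then $\theta(a)=d_a$ defines a twist, and the relations give a surjection $A_\theta\to B$.

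Its kernel $N$ lies in $J^2$, is also an ideal of $A_0$, and contains no path. As for any special biserial algebra \cite{SW}, $N$ is then spanned by elements $z-\lambda z'$, where $z$ spans the socle of a projective-injective module $e_i(A_0/N)\cong D((A_0/N)e_j)$. The socle of $e_iB$ consists of those $u$ for which $u^+$ lies in this socle, so it is again $\k z$. Comparing dimensions gives $e_iB\cong D(Be_j)$. Removing all these $z,z'$ from $Z$ gives the required quotient.
\end{proof}

We call two distinct arrows $a,a'$ a \emph{Kronecker pair} if they start at the same vertex and end at the same vertex. These vertices are then not special, and $1+\theta$ induces an invertible $2\times2$ matrix on the span of $a,a'$ in $J/J^2$.

\begin{lemma}\label{lem:diag}
Every twisted clannish algebra has a presentation in which these matrices have nonzero diagonal entries.
\end{lemma}

\begin{proof}
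If a diagonal entry vanishes, both off-diagonal entries are nonzero, so $a$ and $a'$ are extreme. Thus they occur only as first or last arrows of paths in $Z$. Let $\pi$ be the linear involution of $J$ which exchanges $a$ and $a'$ and fixes the other $J_z$. The product $\pi(u)v$ is that of the fan datum obtained by exchanging the targets of $a$ and $a'$. With respect to it, $*$ is given by the twist $\pi(1+\theta)-1$, for which the diagonal entries are nonzero.
\end{proof}

From now on $A=A_\theta$ is presented in this way.

\subsection{The surface}

Take a unit square for each $z\in Z$ and for each trivial path $e_h$. For arrows $c$ and $x$, glue the right side of $z$ to the left side of $zc$, and the top of $z$ to the bottom of $xz$, whenever the longer path is in $Z$. Each fan gives a staircase region, which closes up to an annulus if the fan is a cycle; see Figure~\ref{fig:ex}. Next identify the square $e_h$ with the square $e_{\bar h}$ by a half-turn. If $h=\bar h$, the square is folded onto itself, and its centre becomes a cone point of order two, called a \emph{puncture}. Finally remove small open neighbourhoods of the upper left and lower right corners of the trivial squares. The result is a compact oriented surface $\surf$ with boundary.

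Let $\cov$ be the orbifold universal cover of $\surf$ and $\Gamma$ its deck group. By construction, $\cov$ is a tree of simply connected staircase regions, again called fans, in which neighbours share a trivial square. The nontrivial elements of finite order in $\Gamma$ are the \emph{half-turns} about the lifts of the punctures.

The horizontal midline of a trivial square of $\cov$ extends in both directions to the boundary. We call this a \emph{row}. Its two \emph{half-rows} run through the squares $z$ with $s(z)=h$ and with $s(z)=\bar h$. \emph{Columns} and \emph{half-columns} are defined in the same way, using vertical midlines and $t(z)$. Rows and columns are called \emph{lines}. The direction away from the trivial square is \emph{east} on a half-row and \emph{north} on a half-column. The columns play the role of the partial triangulation in \cite{HZZ}.

\subsection{Permissible curves}

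A \emph{grid path} in $\cov$ runs along lines without reversing, and changes line only at the centre of a nontrivial square, between its left and bottom sides. So it turns right when heading east and left when heading north.

\begin{definition}
A \emph{partner} of $b\in Z$ is an arrow $a$ from $\overline{s(b)}$ to $\overline{t(b)}$. A \emph{marking} is a set of extreme squares $b$ which have pairwise distinct partners, together with a scalar $\omega_b\in\k^\times$ for each of them. We require $\omega_b\ne1$ if $b$ is its own partner.
\end{definition}

Each half-line contains at most one marked square. A lift of a marked square $b$ lies on an oriented infinite grid path $\beta$, its \emph{axis}. This path leaves $b$ heading west, turns right in the partner $a$, turns left in the next lift of $b$, and so on. Its image in $\surf$ is a closed curve if $a\neq b$, and an arc between punctures if $a=b$.

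A grid path has a \emph{coil} along $\beta$ if it meets $\beta$ exactly in the segment from one left turn of $\beta$ to a later one. It runs horizontally in the first of these two squares and vertically in the last.

\begin{definition}
A \emph{permissible path} is a grid path which is finite or is invariant under an element of $\Gamma$ of infinite order, and which satisfies the following.
\begin{enumerate}
\item[(P1)] Each end is the endpoint of a line, or is \emph{stopped}: the path reaches the centre of a marked square heading east or north, and goes from there to the upper right corner, which is on the boundary.
\item[(P2)] Each coil is stopped at exactly one of its two ends, and there are no other stopped ends.
\end{enumerate}
A coil is of \emph{row type} if its horizontal end is stopped, and of \emph{column type} otherwise. A \emph{permissible curve} is a $\Gamma$-orbit of unoriented permissible paths, which are called its \emph{lifts}.
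\end{definition}

The stabilizer of a lift is trivial, of order two, infinite dihedral or infinite cyclic. Accordingly, the curve is an arc with no, one or two ends at punctures, or a closed curve.

\begin{definition}\label{def:dec}
A \emph{local system} on a closed curve is a finite dimensional vector space $L$ with an automorphism, which is inverted if the orientation is reversed. A local system on an arc is a finite dimensional vector space $L$ with a decomposition $L=L^0\oplus L^1$ for each end at a puncture. We denote by $L^\rho$ the result of exchanging $L^0$ and $L^1$ at all such ends.

A \emph{decorated permissible curve} is a permissible curve $\gamma$ with an isoclass of indecomposable local systems $L$. For each marked square $b$ we omit the following local systems on its axis, for all $n\geq1$. If the axis is closed, we omit $N_n(\omega_b)$. If it is an arc, we omit the local system whose two decompositions are related by the block matrix $\left(\begin{smallmatrix}1&1\\1&N_n(\omega_b)\end{smallmatrix}\right)$.
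\end{definition}

A one-dimensional local system on an arc is a tagging. The omitted local systems satisfy $L^\rho\cong L$.

\subsection{Intersection numbers}

A permissible path turns at most once in each fan, and follows a reduced path in the tree of fans. Two permissible paths meet in a connected set. Indeed, this is clear within one fan, and once they have separated they leave that fan through different trivial squares or end in it. Hence two distinct paths cannot be pushed apart, keeping their endpoints, precisely when one of the following holds for a suitable numbering $\gamma_1,\gamma_2$:
\begin{itemize}
\item they meet only at the centre of a square, with $\gamma_1$ on the column and $\gamma_2$ on the row;
\item they share a segment and separate at both of its ends, and each time $\gamma_2$ is on the left, looking out of the segment.
\end{itemize}
We then speak of a \emph{black crossing from $\gamma_1$ to $\gamma_2$}. The crossing is \emph{exempt} if the paths have coils of different types along the same oriented axis. In this case they meet only along that axis.

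\begin{definition}\label{def:int}
Let $(\gamma_1,L_1)$ and $(\gamma_2,L_2)$ be decorated permissible curves and put $n_i=\dim L_i$. A crossing pair of lifts has \emph{weight} $n_1n_2$, unless both lifts are fixed by the same half-turn. In that case its weight is $\frac12(n_1n_2-\sigma_1\sigma_2)$, where $\sigma_i=\dim L_i^0-\dim L_i^1$ is the \emph{signature} at the corresponding end.

The \emph{black intersection number} $\Int^\bullet((\gamma_1,L_1),(\gamma_2,L_2))$ is the sum of the weights of the $\Gamma$-orbits of non-exempt black crossings from lifts of $\gamma_1$ to lifts of $\gamma_2$. If $\gamma_1=\gamma_2$ and the lifts are infinite, we add $\dim\Hom(L_2,L_1^\rho)$. The \emph{intersection number} $\Int$ is the sum of the black intersection numbers in the two directions.
\end{definition}

For tagged arcs, a crossing at a puncture counts exactly when the tags differ, and the added term counts two copies of an arc with opposite tags at both ends. These are the rules of \cite{QZ,HZZ}.

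\begin{remark}\label{rmk:add}
Weighted counts are compatible with cutting lifts into pieces. Give a piece the sum of the dimensions $n$ of the lifts containing it. If it is fixed by a half-turn, give it also the sum of the signatures of those lifts which this half-turn fixes. The remaining lifts through the piece are exchanged in pairs. So the weight of a pair of pieces equals the total weight of the orbits of pairs of lifts containing it.
\end{remark}

\begin{lemma}\label{lem:coil}
Let $\gamma$ be a permissible path with a coil along $\beta$, and let $\delta$ be a permissible path.
\begin{enumerate}
\item If $\delta$ follows the stopped end of the coil into its last square and goes straight on, then either $\delta$ has a coil of the other type along $\beta$, or $\delta$ does not cross $\gamma$.
\item If $\delta$ has a coil along $\beta$ with the opposite orientation, then $\delta$ does not cross $\gamma$.
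\item Distinct coils of $\gamma$ have no line in common.
\end{enumerate}
\end{lemma}

\begin{proof}
A path which follows $\beta$, in either direction, can leave it on its right-hand side only at a left turn of $\beta$. So the coils are exactly the passages along $\beta$ which arrive from the right-hand side and return to it. This gives (2).

For (1), suppose that the coil is of row type; the other case is symmetric. At the stopped end $\gamma$ is on the left of $\delta$. If $\delta$ has a coil along $\beta$, it is of column type. If not, $\delta$ leaves $\beta$ on the left, so at the other end of the common segment $\delta$ is on the left of $\gamma$.

For (3), note that on each line of a coil the path turns in the first square of one half-line, the partner, and reaches the marked square on the other half-line. The choice of the first half-line determines the oriented axis. If both choices occur, then the two axes differ only in orientation. But the orientation of a coil is determined by which of its ends is horizontal.
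\end{proof}

\section{Representations of tracks}

\subsection{Tracks and words}

\begin{definition}
A \emph{track} $\TT$ consists of a set of \emph{ports}, a totally ordered set $\Sigma_p$ of \emph{slots} for each port $p$, an involution $\iota$ on some of the ports, and an involution $\kappa$ on some of the slots. The other ports and slots are \emph{free}. These sets may be infinite.

A \emph{representation} $V$ consists of vector spaces $V_p$ of finite total dimension with the following data.
\begin{itemize}
\item Each $V_p$ has a flag whose successive factors $V_e$ are labelled by increasing slots $e\in\Sigma_p$.
\item For each orbit $\{u,u'\}$ of $\iota$ or $\kappa$ with two elements, there is an isomorphism $V_u\cong V_{u'}$.
\item For each fixed point $u$ of $\iota$ or $\kappa$, there is a decomposition $V_u=V_u^0\oplus V_u^1$.
\end{itemize}
Morphisms are families of filtered maps which respect the isomorphisms and the decompositions.
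\end{definition}

Thus $\Hom(V,W)$ is the kernel of a linear map
$$(d_\iota,d_\kappa):\bigoplus_p\Hom_{\mathrm{filt}}(V_p,W_p)\longrightarrow\bigoplus_uD_u.$$
Here $u$ runs over the orbits of $\iota$ and $\kappa$, and $D_u$ is $\Hom_\k(V_u,W_u)$, taken modulo the maps preserving the decomposition if $u$ is fixed. Let $\varepsilon(V,W)$ be the dimension of the cokernel. Since $d_\kappa$ is surjective, this is also the dimension of the cokernel of $d_\iota$ restricted to $\ker d_\kappa$.

A \emph{$\kappa$-step} goes from a slot $e$ to $\kappa e$. An \emph{$\iota$-step} goes from a slot of $p$ to any slot of $\iota p$. A \emph{word} is an inextensible sequence of slots, joined by steps of alternating kinds, which is finite or periodic. It is taken up to shift and reversal. Its symmetry group is of one of the four kinds that occur for curves, and local systems on it are defined in the same way, with reflections in place of half-turns.

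An \emph{overlap} from $w$ to $w'$ is an alignment of the two words, with positions $l<r$, such that $w_k=w'_k$ for $l<k<r$, the first and last steps between $l$ and $r$ are $\iota$-steps, and $w_l<w'_l$ and $w_r<w'_r$. Its \emph{length} is $r-l$. Overlaps are counted up to symmetry, with the weights of Definition~\ref{def:int}.

Finally, let $\partial\TT$ be the following track. Its ports are the free ports of $\TT$, and they remain free. The slots of $p$ are the oriented words starting at $p$, in lexicographic order. The involution $\kappa$ reverses those words which also end at a free port.

Part (1) of the next theorem is the classical solution of this kind of matrix problem \cite{NR,CB1,B,De}. We prove it by a self-reproducing reduction in the spirit of \cite{NR}, because the same induction gives (2) and (3).

\begin{theorem}\label{thm:track}
\begin{enumerate}
\item The indecomposable representations of $\TT$ are in bijection with the pairs $(w,L)$ of a word and an indecomposable local system on it. The dimensions and signatures of the spaces $V_u$ are obtained by summing over the occurrences of $u$ in $w$, as in Remark~\ref{rmk:add}.
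\item If $V_i$ corresponds to $(w_i,L_i)$, then $\varepsilon(V_1,V_2)$ is the weighted number of overlaps from $w_1$ to $w_2$, increased by $\dim\Hom(L_2,L_1^\rho)$ if $w_1=w_2$ is infinite.
\item There is a full and dense functor $\rep\TT\to\rep\partial\TT$ which preserves the spaces at the free ports and the local systems of the words starting there.
\end{enumerate}
\end{theorem}

We use repeatedly that a full and dense additive functor between Krull-Schmidt categories induces a bijection from the indecomposables with nonzero image to the indecomposables of the target.

\begin{proof}
\emph{Step 1: the derived track.} Let $\TT'$ have the slots of $\TT$ as its ports, with $\iota'=\kappa$. For $e\in\Sigma_p$ put $\Sigma_e=\{e\}\times\Sigma_{\iota p}$ and $\kappa'(e,d)=(d,e)$. If $p$ is free, let $\Sigma_e$ be a single free slot. Replacing each letter by its pair with its $\iota$-neighbour is a bijection from the words of $\TT$ to those of $\TT'$, and it preserves symmetries. Overlaps of length one disappear. The other overlaps, shortened by a step at each end, are exactly the overlaps of $\TT'$.

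\emph{Step 2: the derived representation.} Forget for a moment the data attached to $\kappa$. We give the factors $V_e$ flags and $\kappa'$-data, so that all such data occur, and so that the maps induced on the factors by $\ker d_\iota$ form exactly $\ker d_{\kappa'}$. This can be done separately for each orbit of $\iota$. For a free port there is nothing to do.

For an orbit $\{p,\iota p\}$ with two elements, we have a space with two flags. Choose a common splitting $\bigoplus V_{(e,d)}$. A morphism has arbitrary components $V_{(e,d)}\to W_{(e',d')}$ for $e'\le e$ and $d'\le d$, and the factors see those with $e'=e$ or $d'=d$, as required. The cokernel of $d_\iota$ is given by the components with $e<e'$ and $d<d'$.

For a fixed port we have a flag in $V^0\oplus V^1$, which is a representation of a quiver of type $D$. Let $\epsilon$ be the projection onto $V^0$. By Gabriel's theorem the indecomposables are the following: the lines $Y_e^t$ of degree $t$ at level $e$; and, for $e<d$, the planes $X_{ed}$ with basis $u,\epsilon u$ at levels $e,d$. We place $Y_e^t$ in the slot $(e,e)$ with degree $t$, and $u$ and $\epsilon u$ in the slots $(e,d)$ and $(d,e)$. A morphism from $X_{ed}$ is a vector of level at most $e$ whose image under $\epsilon$ has level at most $d$. This gives the following table, in which $[\,\cdot\,]$ is $1$ or $0$ according as the condition holds or not.
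$$\begin{array}{l|l|l}
&\text{basis of morphisms}&\dim\coker d_\iota\\\hline
X_{ed}\to X_{e'd'}&u\mapsto u'\text{ if }e'\le e,\ d'\le d;\quad u\mapsto\epsilon u'\text{ if }d'\le e&[e<e',d<d']+[d<e']\\
X_{ed}\to Y_{e'}^t&\text{one map if }e'\le e&[d<e']\\
Y_e^t\to X_{e'd'}&\text{one map if }d'\le e&[e<e']\\
Y_e^t\to Y_{e'}^{t'}&\text{one map if }e'\le e,\ t=t'&[e<e',t\ne t']
\end{array}$$
The last column follows from the middle one by counting dimensions. A basis morphism is nonzero on the factors exactly when one of its inequalities is an equality, and the maps so obtained form a basis of $\ker d_{\kappa'}$.

In all cases $\dim\coker d_\iota$ is the weighted number of pairs of slots $(e,d),(e',d')$ with $e<e'$ and $d<d'$, up to reversal. Restoring the $\kappa$-data, we get a full and dense functor $V\mapsto V'$ to $\rep\TT'$ which preserves the total dimension. Moreover,
\begin{equation}\label{eq:round}
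\varepsilon(V,W)=\dim\coker d_\iota+\dim\coker(d_\kappa|_{\ker d_\iota})=\dim\coker d_\iota+\varepsilon(V',W').
\end{equation}

\emph{Step 3: iteration.} The number of nonzero ports of $V^{(m)}$ does not decrease with $m$ and is bounded. So eventually each nonzero port has just one nonzero slot. The nonzero slots then form finitely many chains and cycles under the two involutions, and $V^{(m)}$ is a sum of local systems on distinct words. Conversely, the port of $\TT^{(m)}$ at a position of a word records a window around that position which grows with $m$. For large $m$ it separates the positions not related by a symmetry, so every local system on the word is a representation of $\TT^{(m)}$. This proves (1).

Apply this to $V_1\oplus V_2$. By \eqref{eq:round} and Step 1, each overlap is counted exactly once, and it remains to find $\varepsilon$ for two local systems. It is zero if the words are distinct or finite. On a closed word with automorphisms $t_1,t_2$, it is the dimension of the cokernel of $g\mapsto t_2g-gt_1$. On a word with two fixed ends $u,u'$, it is that of the cokernel of $\Hom_\k(L_1,L_2)\to D_u\oplus D_{u'}$. By the trace pairing, both cokernels are dual to $\Hom(L_2,L_1^\rho)$. This proves (2). It also shows that on an infinite word
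\begin{equation}\label{eq:euler}
\dim\Hom(L_1,L_2)-\dim\Hom(L_2,L_1^\rho)=\tfrac12\sum_{\text{fixed ends}}\sigma_1\sigma_2.
\end{equation}

\emph{Step 4: free ports.} For a free port $p$, the slots of $\TT^{(m)}$ lying over $p$ give a filtration $F^{(m)}$ of $V_p$. For even $m$ its factors are free ports of $\TT^{(m+2)}$. For large $m$ they are the local systems of the words starting at $p$, in lexicographic order. This defines the functor in (3), and it is dense by (1).

Morphisms of local systems lift to $\TT$ by Step 2. So for fullness it suffices to lift every family of maps $V_p\to W_p$ at the free ports which strictly lowers $F^{(m)}$, with $m$ even. For $m=0$, extend the family by zero. For $m>0$, it induces strictly lowering maps at free ports of $\TT^{(m)}$. Extend these by zero, lift the resulting morphism to $\TT$, and subtract. The difference strictly lowers $F^{(m-2)}$, and we conclude by induction.
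\end{proof}

\subsection{Frames}

\begin{definition}
Let $\mathcal C$ be a Krull-Schmidt category with a family of additive functors $F_p$ to vector spaces. A \emph{frame} for this family is a track $\BB$ whose ports $p$ are all free, with a full and dense functor $\mathcal C\to\rep\BB$ whose underlying spaces are the $F_p$.
\end{definition}

The track $\BB$ is determined by the family. Indeed, $\rep\BB$ is the quotient of $\mathcal C$ by the morphisms killed by all $F_p$. Its indecomposables recover the slots and $\kappa$, and the morphisms between them recover the orders.

A Kronecker module is a pencil of linear maps. Each point $\xi\in\mathbb P^1(\k)$ gives functors $\ker\xi$ and $\coker\xi$. Let $P_n$ and $I_n$ $(n\geq0)$ be the indecomposable preprojective and preinjective modules, and let $R^n_\xi$ $(n\geq1)$ be the modules of the tube on which $\xi$ is not invertible.

\begin{lemma}\label{lem:kron}
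Let $\xi_1\ne\xi_2$ and $\eta_1\ne\eta_2$. The functors $\ker\xi_1,\ker\xi_2,\coker\eta_1,\coker\eta_2$ have a frame. The slots of $\ker\xi$ and of $\coker\eta$ are
$$R_\xi^1>R_\xi^2>\cdots>I_1>I_0\qquad\text{and}\qquad P_0>P_1>\cdots>R_\eta^2>R_\eta^1,$$
and $\kappa$ exchanges any two slots which belong to the same module.
\end{lemma}

\begin{proof}
Each functor is one-dimensional on the listed modules and zero on the other indecomposables, and an endomorphism acts on all of them by the same scalar. For $m<n$, the maps $P_m\to P_n$ are binary forms of degree $n-m$, and they act by their values at $\eta_1$ and $\eta_2$, which are arbitrary. Some map $P_m\to R^n_\eta$ is nonzero on $\coker\eta$. For $n>m$, some map $R_\eta^n\to R_\eta^m$ is nonzero on $\coker\eta$, and all such maps vanish on $\ker\eta$. The remaining cases are dual, or have no nonzero maps, or have no port in common.
\end{proof}

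\section{Geometric interpretation of modules and the intersection-dimension formula}

Let $\PP$ be the category of radical maps $f:P^1\to P^0$ between projective $A$-modules, with commutative squares as morphisms. Its indecomposables are the minimal presentations of the indecomposable modules and the maps $P\to0$ with $P$ indecomposable. Let $E(f,f')$ be the dimension of the space of homotopy classes of maps $f\to f'[1]$. If $M'=\coker f'$, then
\begin{equation}\label{eq:E}
E(f,f')=\dim\coker\bigl(\Hom(P^0,M')\to\Hom(P^1,M')\bigr).
\end{equation}
This equals $\dim\Hom(M',\tau M)$ when $f$ is a minimal presentation of $M$; see \cite[Proposition~2.4]{AIR}. The main result of this section is the following.

\begin{theorem}\label{thm:pres}
There are a marking of $\surf$ and a bijection $(\gamma,L)\mapsto f(\gamma,L)$ from the decorated permissible curves to the isoclasses of indecomposables of $\PP$ such that
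$$E(f(\gamma_1,L_1),f(\gamma_2,L_2))=\Int^\bullet((\gamma_1,L_1),(\gamma_2,L_2)).$$
The summands of $P^0$ are given by the rows used by $\gamma$ and those of $P^1$ by its columns, counted as in Remark~\ref{rmk:add}. At a special vertex, a row with tag $t$ gives the idempotent $t$, and a column with tag $t$ gives the idempotent $1-t$.
\end{theorem}

In particular, the columns correspond to the maps $P\to0$ and the rows to the projective modules. Put $M(\gamma,L)=\coker f(\gamma,L)$.

\begin{corollary}\label{cor:main}
The map $M$ is a bijection from the decorated permissible curves other than the columns to the isoclasses of indecomposable $A$-modules, and
$$\Int^\bullet((\gamma_1,L_1),(\gamma_2,L_2))=\dim\Hom(M(\gamma_2,L_2),\tau M(\gamma_1,L_1)).$$
\end{corollary}

\subsection{Echelon forms}

Write $P^1=U\otimes_SA$ and $P^0=W\otimes_SA$. An $S$-module $U$ is a family of spaces $U_h=U_{\bar h}$, with a decomposition when $h=\bar h$. A map between projective modules is a sum $g=g_0+g_1$, where $g_0$ is $S$-linear and $g_1=\sum_{z\in Z}g_zz$, with $g_z$ an arbitrary linear map from the space at $t(z)$ to the space at $s(z)$. Juxtaposition denotes composition over $A_0$, which concatenates paths and composes coefficients. Composition over $A$ is
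$$g*g'=g_0g'+g_1g'_0+g_1^+g_1'.$$
Note that $\theta(f)$ depends only on the coefficients $f_a$ of the arrows.

\begin{definition}\label{def:ech}
An \emph{echelon form} consists of $S$-modules $U,W$ and linear maps $\phi_z:K_z\to C_z$ for $z\in Z$. The spaces are defined recursively. For an arrow $a$, put $K_a=U_{t(a)}$ and $C_a=W_{s(a)}$. For arrows $x,c$, put
$$K_{xz}=\ker\phi_z,\qquad C_{zc}=\coker(\phi_z+\vartheta_z),$$
where $\vartheta_z:K_z\to C_z$ is induced by the coefficient of $z$ in $\theta(\sum_a\phi_aa)$. A morphism is a pair $(g_0,h_0)$ of $S$-linear maps commuting with all $\phi_z$.
\end{definition}

We order $Z$ by length, keeping Kronecker pairs together. For an initial segment $\Lambda$, let $\GG_\Lambda$ be the category defined in the same way using only $z\in\Lambda$. For objects $X,X'$ of $\GG_\Lambda$, put
$$E_\Lambda(X,X')=\dim\Hom_S(U,W')+\sum_{z\in\Lambda}\dim\Hom_\k(K_z,C'_z)-\codim\Hom_{\GG_\Lambda}(X,X'),$$
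the codimension being taken in $\Hom_S(U,U')\oplus\Hom_S(W,W')$.

\begin{proposition}\label{prop:ech}
There is a full and dense functor $\PP\to\GG_Z$ which preserves $U$ and $W$ and takes $E$ to $E_Z$.
\end{proposition}

\begin{proof}
Fix $f$ and $z\in Z$. A \emph{column vector} is a sum $\tilde u=u+\tilde u_1$, with $u\in U_{t(z)}$ and $\tilde u_1=\sum u_ww$, where $w\in Z$ ends at $t(z)$ and $u_w\in U_{s(w)}$. Dually, a \emph{row vector} is $\tilde\lambda=\lambda+\tilde\lambda_1$, with $\lambda\in W^*_{s(z)}$ and $\tilde\lambda_1=\sum\lambda_vv$, where $v\in Z$ starts at $s(z)$ and $\lambda_v\in W^*_{t(v)}$. Put
$$g\cdot\tilde u=g_0\tilde u+g_1u+g_1^+\tilde u_1,\qquad\tilde\lambda\cdot f=\lambda f^++\tilde\lambda_1f.$$
From $\theta(J^2)=0=J\theta(J)J$ we get $g\cdot(g'\cdot\tilde u)=(g*g')\cdot\tilde u$ and
\begin{equation}\label{eq:pair}
(\tilde\lambda\cdot f)\tilde u=\tilde\lambda(f\cdot\tilde u)+\lambda\theta(f)u.
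\end{equation}

Call $\tilde u$ a \emph{$z$-cycle} if $f\cdot\tilde u$ has no terms shorter than $z$, and define \emph{$z$-cocycles} $\tilde\lambda$ likewise. Let $K_z$ be the space of constant terms of $z$-cycles. Let $B_z$ be the space of coefficients $(f\cdot\tilde u)_z$ of $z$-cycles with $u=0$, and put $C_z=W_{s(z)}/B_z$. Then $u\mapsto(f\cdot\tilde u)_z$ defines a map $\phi_z:K_z\to C_z$, and $K_{xz}=\ker\phi_z$.

Take the coefficient of $z$ in \eqref{eq:pair} with $u=0$. It shows that $\tilde\lambda$ is a $z$-cocycle if and only if it is orthogonal to all $f\cdot\tilde u_1$. Hence
\begin{itemize}
\item[(i)] $B_z^\perp$ is the space of constant terms of $z$-cocycles.
\end{itemize}
The same argument with $\lambda=0$ gives
\begin{itemize}
\item[(ii)] $K_z^\perp$ is the space of coefficients $(\tilde\lambda\cdot f)_z$ of $z$-cocycles with $\lambda=0$.
\end{itemize}
So the constant term $\lambda$ of a $z$-cocycle lies in $B_{zc}^\perp$ if and only if $(\tilde\lambda\cdot f)_z$ vanishes on $K_z$. By \eqref{eq:pair}, its restriction to $K_z$ is $\lambda(\phi_z+\vartheta_z)$. Thus $C_{zc}=\coker(\phi_z+\vartheta_z)$, and we have an echelon form. The map $\phi_z$ is the map induced by $f_z$ plus a term depending only on shorter coefficients. So every echelon form occurs.

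Now let $g:P^1\to P'^1$ and $h:P^0\to P'^0$, and suppose that $\Delta=h*f-f'*g$ has no terms shorter than $z$. Apply
$$f'\cdot(g\cdot\tilde u)=h\cdot(f\cdot\tilde u)-\Delta\cdot\tilde u$$
to $z$-cycles. We find that $g_0K_z\subseteq K'_z$, that $h_0B_z\subseteq B'_z$, and that $\Delta_z$ induces $h_0\phi_z-\phi'_zg_0$. Taking $\Delta=0$ shows that the construction is a functor.

Let $\mathcal R$ be the space of all $\Delta$ with $g_0=0$ and $h_0=0$. The shortest terms of an element of $\mathcal R$ induce zero maps $K_z\to C'_z$. Conversely, a map inducing zero is a sum of maps $w\otimes\mu$ with $w\in B'_z$ or $\mu\in K_z^\perp$. In the first case $w=(f'\cdot\tilde u_1)_z$ for a $z$-cycle $\tilde u_1$, and we take $g_1=-\tilde u_1\otimes\mu$. In the second case $\mu=(\tilde\lambda_1\cdot f)_z$ by (ii), and we take $h_1$ with $h_1^+=w\otimes\tilde\lambda_1$. In both cases $\Delta$ is $(w\otimes\mu)z$ plus longer terms.

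It follows that $\mathcal R$ has codimension $\sum_z\dim\Hom_\k(K_z,C_z')$ among the radical maps $P^1\to P'^0$. By induction on length, it also follows that $(g_0,h_0)$ extends to a morphism $f\to f'$ exactly when it is a morphism of echelon forms. This gives fullness and the formula for $E$.
\end{proof}

\subsection{Adding a square}\label{subsec:add}

Let $\surf_\Lambda$ be the union of the trivial squares and the squares in $\Lambda$. Its permissible curves are defined as before, by paths in its preimage in $\cov$. Each half-line ends on a side of a square of $\surf_\Lambda$, which we call a port. We attach to it the following functor on $\GG_\Lambda$. If the last square of the half-line is $z\in\Lambda$, it is $\ker\phi_z$ for a half-column and $\coker(\phi_z+\vartheta_z)$ for a half-row. If the last square is $e_h$, it is $U_h$ or $W_h$.

We construct the marking and prove the following by induction on $\Lambda$. By Proposition~\ref{prop:ech}, the case $\Lambda=Z$ is Theorem~\ref{thm:pres}.
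\begin{enumerate}
\item[(a)] The indecomposables of $\GG_\Lambda$ correspond to the decorated permissible curves of $\surf_\Lambda$, with $U$ and $W$ given by the columns and rows of the curve.
\item[(b)] The ports have a frame $\BB$. Its slots are the ends of these curves at the ports, and $\kappa$ exchanges the two ends of a lift. Of two ends at a port, the greater is the one which is on the left where the paths, followed from the port, separate.
\item[(c)] $E_\Lambda=\Int^\bullet$.
\end{enumerate}

For $\Lambda=\emptyset$ the curves are the midlines of the trivial squares, and $E_\emptyset=\dim\Hom_S(U,W')$ counts their crossings. So (a)--(c) hold with the tags specified in Theorem~\ref{thm:pres}.

Let $\Lambda'=\Lambda\cup\{z\}$. In this subsection we leave $z$ unmarked and use $\coker\phi_z$ as the port on its right side. This is corrected in \S\ref{subsec:twist}.

An object of $\GG_{\Lambda'}$ is an object of $\GG_\Lambda$ with a linear map $\phi:K\to C$ between the ports $K=K_z$ and $C=C_z$. Form a track $\TT$ from $\BB$ as follows. Add ports $\iota K$ and $\iota C$ with two slots each, for the flags $\ker\phi\subseteq K$ and $\operatorname{im}\phi\subseteq C$. Let $\kappa$ exchange the slots $K/\ker\phi$ and $\operatorname{im}\phi$, and let it join the slots $\ker\phi$ and $\coker\phi$ to two new free ports with one slot each. These three orbits of $\kappa$ are the three ways of passing through the square $z$: turning, vertically and horizontally. In both $\iota K$ and $\iota C$ the greater slot is the one on the left.

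A representation of $\TT$ is a representation of $\BB$ with a map $K\to C$. So (b) gives a full and dense functor $\GG_{\Lambda'}\to\rep\TT$. It kills exactly the objects on which all ports vanish, and these keep their curves. The words of $\TT$ are the concatenations of curves of $\surf_\Lambda$ and passages through $z$, so they are the remaining curves of $\surf_{\Lambda'}$. Parts (1) and (3) of Theorem~\ref{thm:track} now give (a) and (b). They also show that an indecomposable restricts in $\GG_\Lambda$ to the sum of the pieces of its curve.

For (c), put $\partial(g,h)=h\phi-\phi'g$ for linear maps $g:K\to K'$ and $h:C\to C'$. By definition,
\begin{equation}\label{eq:incr}
E_{\Lambda'}(X,X')-E_\Lambda(X,X')=\dim\coker\bigl(\partial:\Hom_{\GG_\Lambda}(X,X')\to\Hom_\k(K,C')\bigr).
\end{equation}
On all pairs $(g,h)$, the map $\partial$ has cokernel $\Hom_\k(\ker\phi,\coker\phi')$. The number $\varepsilon$ for $\TT$ is the codimension, in the space of all pairs, of the sum of $\ker\partial$ and the image of $\Hom_{\GG_\Lambda}(X,X')$. Hence
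$$E_{\Lambda'}=E_\Lambda+\dim\ker\phi\cdot\dim\coker\phi'+\varepsilon.$$
By induction and Remark~\ref{rmk:add}, the first term counts the black crossings whose common part avoids the squares $z$. The second counts those at the centre of a square $z$. By Theorem~\ref{thm:track}(2), the third counts those whose common segment passes through the left or bottom side of a square $z$, and it supplies the added term for the new infinite paths. None of the new crossings is exempt, since the axes marked so far lie in $\surf_\Lambda$. This proves (c).

\subsection{Twisting a port}\label{subsec:twist}

We now replace $\coker\phi_z$ by $\coker(\phi_z+\vartheta_z)$. For a Kronecker pair we first add both arrows and then replace both ports. Write $\Lambda$ and $\Lambda'$ for the segments before and after the addition. Neither $\GG_{\Lambda'}$ nor $E_{\Lambda'}$ is affected by the replacement.

\begin{lemma}\label{lem:twist}
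The new ports have a frame. For each replaced port, either its slots and their order are unchanged, or the following hold.
\begin{enumerate}
\item The square $z$ is extreme and has a partner, which is not the partner of a marked square.
\item The curves consisting of one coil at $z$ correspond to the objects $R^n$ $(n\ge1)$ of a tube. There is another tube $(R'^n)$, consisting of the local systems on the axis which Definition~\ref{def:dec} omits for a suitable $\omega_z$.
\item The new frame is the old one, except that the horizontal end of $R^n$ now belongs to $R'^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\vartheta_z\ne0$, then $z$ is extreme. We distinguish three cases.

\emph{A Kronecker pair $z,z'$.} The category of Kronecker modules is a direct factor of $\GG_{\Lambda'}$, and the two arrows are partners of each other. The old and the new ports are both as in Lemma~\ref{lem:kron}. By Lemma~\ref{lem:diag}, $\phi_z+\vartheta_z=\lambda\phi_z+\mu\phi_{z'}$ with $\lambda\neq0$. If $\mu=0$, this port does not change. Otherwise Lemma~\ref{lem:kron} gives the assertion, with $R'^n$ the tube on which $\lambda\phi_z+\mu\phi_{z'}$ is not invertible.

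\emph{Any other arrow $z$.} Here $\phi_z+\vartheta_z$ is obtained by multiplying the blocks of $\phi_z$ by nonzero scalars $\lambda_{st}$. If the matrix $(\lambda_{st})$ has rank one, the old and the new ports are naturally isomorphic. Otherwise both ends of $z$ are special, $z$ is its own partner, and the maps $U^0\oplus U^1\to W^0\oplus W^1$ form a direct factor of $\GG_{\Lambda'}$. This factor is the category of representations of a quiver of type $\widetilde A_3$. The coils are the representations $R^n=\left(\begin{smallmatrix}1&1\\1&N_n(1)\end{smallmatrix}\right)$. Any other indecomposable with a nonzero port has $\dim U\ne\dim W$, so it is preinjective or preprojective and is determined by its dimension vector.

The rescaling is an autoequivalence which preserves dimension vectors, and the new port is the old one composed with it. The tube $(R'^n)$ which it takes to $(R^n)$ is given by $N_n(\omega)$ in place of $N_n(1)$, where $\omega=\lambda_{01}\lambda_{10}/\lambda_{00}\lambda_{11}\ne1$. So no indecomposable is nonzero at both the kernel port and the new port. The frames of these two ports therefore combine to the asserted frame.

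\emph{A path $z$ of length at least two.} Now $\vartheta=\vartheta_z$ is a natural transformation $K\to C$ on $\GG_\Lambda$. Suppose that it is nonzero on an indecomposable $Y$. Then $Y$ has one end at $K$ and one at $C$. If its slot at $K$ were not the greatest, there would be a morphism to $Y$ which is surjective on $K$ and zero on $C$, forcing $\vartheta_Y=0$. Dually, its slot at $C$ is the least.

The greatest slot at $K$ is the path which keeps left. It runs down the column, turns in the arrow $a$ ending at $\overline{t(z)}$ if there is one, and goes straight on. Since it ends at $C$, the arrow $a$ exists and is a partner of $z$. Since it is not stopped, $a$ is not the partner of a marked square. The sums of copies of $Y$ with a map $\phi$ are the Kronecker modules $(\vartheta,\phi)$ with $\vartheta$ invertible. The coils $R^n$ are those with $\vartheta^{-1}\phi=N_n(0)$. Let $R'^n$ be those with $\vartheta^{-1}\phi=N_n(-1)$.

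Let $\BB^-$ be $\BB$ without the two slots of $Y$. A representation of $\BB$ with a map $\phi:K\to C$ is the same as a representation of $\BB^-$, a Kronecker module $(\vartheta,\phi)$, and isomorphisms from $\ker\vartheta$ and $\coker\vartheta$ to the two corresponding ports of $\BB^-$. Apply Lemma~\ref{lem:kron} to the ports
$$\ker\vartheta,\qquad\ker\phi,\qquad\coker\vartheta,\qquad\coker(\phi+\lambda\vartheta)\qquad(\lambda=0,1).$$
We obtain full and dense functors $\GG_{\Lambda'}\to\rep\TT_\lambda$, where $\TT_\lambda$ is glued from $\BB^-$ and the Kronecker frame. The two functors agree away from the last port, which is free. The two tracks differ only in that the slot of $R^n$ in that port passes to $R'^n$, and these modules have no slots in the glued ports. By Theorem~\ref{thm:track}(3), $\partial\TT_0$ and $\partial\TT_1$ are the old and the new frame, and they differ as asserted.
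\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:pres}]
In the second alternative of Lemma~\ref{lem:twist} we mark $z$, with parameter $\omega_z$. We attach the coils of row type to the objects $R^n$ and those of column type to the objects $R'^n$. Then (a) and (b) hold, since stopping an end does not change the order of the slots.

For (c), use the Kronecker or $\widetilde A_3$ representations from the proof of the lemma. If one of two objects lies in either tube, then \eqref{eq:incr} shows that $E_{\Lambda'}-E_\Lambda$ is the dimension of $\Ext^1$ between these representations. An indecomposable object outside the two tubes has no summand in them, since such a summand would split off. Moreover, $R^n$ and $R'^n$ have the same restriction to $\GG_\Lambda$. So $E_{\Lambda'}$ is the black intersection number of the curves before stopping, except for a pair consisting of some $R^m$ and some $R'^n$. For such a pair it equals $E_\Lambda$.

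On the geometric side, stopping can create a crossing only when two paths had a common end and just one of them is stopped. By Lemma~\ref{lem:coil}(1), such a crossing is exempt. Stopping can destroy a crossing only when both paths are stopped in the square where they crossed, and then they have coils of different types along the same axis. Finally, a crossing between lifts of the curves of $R^m$ and $R'^n$ which meets a new square lies along a common axis. It is exempt by Lemma~\ref{lem:coil}(2). So for this pair only the crossings counted by $E_\Lambda$ remain. This proves (c) and completes the induction.
\end{proof}

\section{Auslander-Reiten translation via tagged rotation}

\subsection{The tagged rotation}

Let $\widetilde Q$ be the quiver whose vertices are the trivial squares of $\cov$ and whose arrows are the lifts of the arrows. It is a tree. A \emph{string} is a nonempty, finite or periodic, reduced walk in $\widetilde Q$, taken up to reversal, whose nontrivial directed subpaths are lifts of paths in $Z$. An axis $\beta$ traces the string
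$$\cdots\ j_0\xleftarrow{\ b\ }i_1\xrightarrow{\ a\ }j_1\xleftarrow{\ b\ }i_2\xrightarrow{\ a\ }j_2\ \cdots.$$
A string $I$ has a \emph{run} along $\beta$ if it meets this string exactly in the part from $j_p$ to $i_q$, for some $p<q$. It can continue from $j_p$ only by the arrow $c$ following $b$, and from $i_q$ only by the arrow $x$ preceding $b$. A \emph{typed string} is a string with a type, row or column, for each run. A run of row type must not continue by $c$, and a run of column type must not continue by $x$.

For a permissible path $\gamma$, let $I(\gamma)$ be the set of vertices whose columns cross $\gamma$. These are the columns of the squares which $\gamma$ enters horizontally without turning, and the columns along which $\gamma$ runs from one turn to another. Each coil of $\gamma$ gives a run of $I(\gamma)$, to which we give the type of the coil. All other runs are given row type.

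\begin{lemma}\label{lem:string}
The map $I$ is a $\Gamma$-equivariant bijection from the permissible paths other than the columns to the typed strings. A run of $I(\gamma)$ which does not come from a coil consists of a single $b$, preceded by $x$.
\end{lemma}

\begin{proof}
We construct the inverse. Take the rows at the sources of the string. On each of their half-rows, let $z$ be the maximal, possibly trivial, path of the string. If $z$ ends in an inner sink, turn in $z$. Otherwise turn in the square to the right of $z$, if there is one, and follow that column to the boundary. This is the only grid path without stopped ends which has the given string.

Along a run from $j_p$ to $i_q$, this path has a coil with lines $i_{p+1},\dots,j_q$ if the string does not continue by $x$. If the string does continue by $x$, it has a coil with lines $i_{p+1},\dots,j_{q-1}$, unless $q=p+1$. Stopping the horizontal end of a coil preserves the string exactly when the run does not continue by $c$. Stopping the vertical end preserves it exactly when the run does not continue by $x$.
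\end{proof}

Reversing the arrows of $H$ reflects the surface. It exchanges rows with columns, left with right, and the two types. So the rows crossed by $\gamma$ form a typed string $I^*(\gamma)$, and $I^*$ is a bijection from the permissible paths other than the rows to the typed strings.

\begin{definition}[Tagged rotation]\label{def:rot}
If $\gamma$ is not a row, let $\rho(\gamma)$ be the permissible curve with $I(\rho(\gamma))=I^*(\gamma)$. If $\gamma$ is a row, let $\rho(\gamma)$ be the column at the same vertex. The \emph{tagged rotation} is $\rho(\gamma,L)=(\rho(\gamma),L^\rho)$.
\end{definition}

This is a rotation in the following sense. Along the outer boundary of a fan, the ends of the half-rows occur in the same order as the ends of the half-columns. Slide the boundary so that the end of each half-row goes to the end of the corresponding half-column. This takes rows to columns up to homotopy. The curve $\rho(\gamma)$ is the image of $\gamma$, with its ends put back into permissible form without changing its crossings with the columns. The same normalization of ends occurs in \cite{HZZ}. Curves without ends on the boundary do not move.

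\subsection{The Auslander-Reiten translation}

For a permissible path $\delta$ and a typed string $I$, the lines of $\delta$ whose vertices lie in $I$ are consecutive, since $\widetilde Q$ is a tree. We call them the \emph{block}. It is finite unless $\delta$ is infinite and $I=I(\delta)$. For a finite block, let $\langle\delta,I\rangle\in\{0,\pm1\}$ be its number of rows minus its number of columns. The pair $(\delta,I)$ is \emph{exceptional} if $\delta$ has a coil and $I$ has a run of the other type along the same oriented axis.

\begin{lemma}\label{lem:block}
Let $\gamma,\delta$ be permissible paths, not one and the same infinite path.
\begin{enumerate}
\item If $\gamma$ is not a column, there is a non-exempt black crossing from $\delta$ to $\gamma$ if and only if $(\delta,I(\gamma))$ is not exceptional and $\langle\delta,I(\gamma)\rangle=-1$.
\item If $\gamma$ is not a row, there is a non-exempt black crossing from $\gamma$ to $\delta$ if and only if $(\delta,I^*(\gamma))$ is not exceptional and $\langle\delta,I^*(\gamma)\rangle=1$.
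\end{enumerate}
\end{lemma}

\begin{proof}
By reflection it suffices to prove (1). Put $I=I(\gamma)$. Suppose that the pair is exceptional. If the run comes from a coil of $\gamma$, any crossing is exempt. Otherwise, by Lemma~\ref{lem:string}, $\gamma$ ends along a row above a square $b$ of the axis, and the coil of $\delta$ is of column type. Then $\delta$ does not rise above $b$ in that fan, and the paths are disjoint. Assume from now on that the pair is not exceptional. Then no crossing is exempt.

Suppose first that $\gamma$ and $\delta$ have no common line. An inner line of the block would lie at a source or a sink of $I$, and so would be a line of $\gamma$. Hence $\langle\delta,I\rangle=-1$ if and only if the block is a single column. This is the case at a black crossing. Conversely, if it is the case, $\gamma$ meets that column horizontally in a square $z$. The path $\delta$ does not turn in or below $z$, because the vertices of those rows lie in $I$. It is not stopped below $z$, and the two paths are not both stopped in $z$, because the pair is not exceptional. So there is a black crossing in $z$.

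Suppose next that the paths share a segment. At an end of it, one path may be stopped while the other goes straight on. Then there is no crossing, by Lemma~\ref{lem:coil}(1).

If $\gamma$ ends along a common column, that column is not in the block. So the block is empty or ends with a row, and $\langle\delta,I\rangle\neq-1$. At this end $\gamma$ can be on the left only if $\delta$ is stopped and $\gamma$ goes straight on. So there is no black crossing from $\delta$ to $\gamma$.

Otherwise all common lines are in the block. At an end of the segment which lies on a column, $\gamma$ is on the left if and only if $\delta$ does not turn first, that is, if and only if the block ends with this column. At an end which lies on a row, the block ends with a column if and only if $\delta$ turns first. This is equivalent to $\gamma$ being on the left, except when $\gamma$ is stopped and $\delta$ goes straight on, in which case there is no crossing. So there is a black crossing from $\delta$ to $\gamma$ exactly when the block begins and ends with a column.
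\end{proof}

\begin{theorem}\label{thm:tau}
If $\gamma$ is neither a row nor a column, then $\tau M(\gamma,L)\cong M(\rho(\gamma,L))$.
\end{theorem}

\begin{proof}
Put $(\gamma',L')=\rho(\gamma,L)$ and $M'=M(\gamma',L')$. By a theorem of Auslander (see \cite{Bo}), a module $X$ is determined by the numbers $\dim\Hom(N,X)$ for $N$ indecomposable. Let $N=M(\delta,L_\delta)$ have minimal presentation $P^1\to P^0$. By Corollary~\ref{cor:main}, we have to show that
\begin{equation}\label{eq:goal}
\dim\Hom(N,M')=\Int^\bullet((\gamma,L),(\delta,L_\delta)).
\end{equation}
By \eqref{eq:E}, the left side is $\Int^\bullet((\delta,L_\delta),(\gamma',L'))+\chi$, where
$$\chi=\dim\Hom(P^0,M')-\dim\Hom(P^1,M').$$

We compute both sides as sums over the $\Gamma$-orbits of pairs $(\tilde\delta,I)$, where $\tilde\delta$ is a lift of $\delta$ and $I=I^*(\tilde\gamma)=I(\tilde\gamma')$ for lifts of $\gamma$ and $\gamma'$. Let $n,\sigma$ and $n',\sigma'$ be the dimensions and signatures of $L_\delta$ and $L'$. Theorem~\ref{thm:pres} describes $P^0$ and $P^1$. Applied to the columns, it also shows that the composition factors of $M'$ are given by the vertices of $I$. So a row of the block contributes $nn'$ to $\chi$, and a column contributes $-nn'$. At the centre of a common half-turn these numbers are replaced by $\frac12(nn'+\sigma\sigma')$ and $\frac12(-nn'+\sigma\sigma')$. Thus a pair with finite block contributes
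$$nn'\langle\tilde\delta,I\rangle\qquad\text{or}\qquad\tfrac12\bigl(nn'\langle\tilde\delta,I\rangle+\sigma\sigma'\bigr)$$
to $\chi$, according as its stabilizer is trivial or not. In the second case $\langle\tilde\delta,I\rangle=\pm1$.

Consider a pair with finite block which is not exceptional, and use Lemma~\ref{lem:block}. If $\langle\tilde\delta,I\rangle=-1$, its contribution to $\chi$ cancels the weight of the black crossing from $\tilde\delta$ to $\tilde\gamma'$. If $\langle\tilde\delta,I\rangle=1$, its contribution is the weight of the black crossing from $\tilde\gamma$ to $\tilde\delta$, since $L$ has signature $-\sigma'$. So such a pair contributes equally to the two sides of \eqref{eq:goal}.

An exceptional pair contributes only to $\chi$. Since the types differ, $\tilde\delta$ and $I$ cannot leave the axis by the same arrow, so the block lies in the coil. If the block is nonempty, the coil is unique by Lemma~\ref{lem:coil}(3). The stabilizer is then trivial, because a half-turn cannot reverse a coil. Now translate the coil along the axis by all multiples of the period. For a run from $j_p$ to $i_q$, each line of the coil lies in the block for exactly $q-p$ translates. A coil has as many rows as columns, so these contributions add up to zero.

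Finally, an infinite block occurs only for $\delta=\gamma=\gamma'$, and then for one orbit. The terms $\pm nn'$ cancel over a period, leaving $\frac12\sum\sigma\sigma'$ in $\chi$. By \eqref{eq:euler}, the contribution to the left side of \eqref{eq:goal} is $\dim\Hom(L_\delta,L')=\dim\Hom(L_\delta,L^\rho)$. This is the added term on the right side.
\end{proof}

\section{Tau-tilting theory for twisted clannish algebras}

Recall from \cite{AIR} that a pair $(M,P)$ with $P$ projective is \emph{$\tau$-rigid} if $\Hom(M,\tau M)=0$ and $\Hom(P,M)=0$. The basic support $\tau$-tilting modules are the first components of the maximal basic $\tau$-rigid pairs, and they determine these pairs \cite[Proposition~2.3 and Corollary~2.13]{AIR}. These facts hold over any field.

\begin{definition}
A \emph{generalized dissection} of $\surf$ is a maximal collection of decorated permissible curves, columns allowed, any two of which, not necessarily distinct, have intersection number zero.
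\end{definition}

\begin{corollary}\label{cor:tilt}
The map $R\mapsto\bigoplus_{(\gamma,L)\in R}M(\gamma,L)$ is a bijection from the generalized dissections of $\surf$ to the isoclasses of basic support $\tau$-tilting $A$-modules. The set of generalized dissections is the same as for the empty marking.
\end{corollary}

\begin{proof}
By \eqref{eq:E}, a pair $(M,P)$ is $\tau$-rigid if and only if $E(f,f)=0$, where $f$ is the sum of the minimal presentation of $M$ and $P\to0$. So the bijection follows from Theorem~\ref{thm:pres}.

Suppose that a path has a coil, stopped or not. One of its translates along the axis has its horizontal end in the square where the given coil has its vertical end. The two paths cross there, and the crossing is not exempt. An omitted local system has $\Hom(L,L^\rho)\ne0$. Hence no curve affected by the marking belongs to a generalized dissection, with or without the marking.
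\end{proof}

\section{An example}\label{sec:ex}

Take the fan $1\xrightarrow{x}2\xrightarrow{a}3\xrightarrow{c}4$, in which $2$ and $3$ are special, together with isolated points $\bar1$ and $\bar4$. Let $Z=\{x,a,c,xa,ac\}$. The surface is the disc with two punctures shown in Figure~\ref{fig:ex}. Fix $\lambda\ne0,1$, and let $1+\theta$ multiply one of the four entries of $J_a$ by $\lambda$ and fix everything else. Since $a$ is extreme, $\theta$ is a twist.

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=1.05]
\foreach \p/\q in {0/3,1/2,2/1,3/0} \fill[gray!20] (\p,\q) rectangle ++(1,1);
\foreach \p/\q/\n in {0/3/e_1,1/3/x,2/3/xa,1/2/e_2,2/2/a,3/2/ac,2/1/e_3,3/1/c,3/0/e_4}
{\draw (\p,\q) rectangle ++(1,1); \node at (\p+.25,\q+.2) {\small$\n$};}
\draw[blue,thick] (0,3.5)--(3,3.5) (1.5,2.5)--(4,2.5) (2.5,1.5)--(4,1.5) (3,.5)--(4,.5);
\draw[red,thick] (.5,3)--(.5,4) (1.5,2.5)--(1.5,4) (2.5,1.5)--(2.5,4) (3.5,0)--(3.5,3);
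\node at (1.5,2.5) {$\bullet$}; \node at (2.5,1.5) {$\bullet$};
\draw[fill=white] (3,3) circle (.07);
\end{tikzpicture}
\caption{Rows (blue) and columns (red). The squares $e_2$ and $e_3$ are folded about the punctures. Stopped ends go to the white point.}\label{fig:ex}
\end{figure}

The modules $\rad e_1A$ and $D(Ae_4)/\soc$ are simple homogeneous representations of the $\widetilde A_3$ quiver on the vertices $2$ and $3$. They lie in different tubes because $\lambda\ne1$. The first is indecomposable with two radical layers, each of length two, so $A$ is not biserial. These layers also force any presentation of $A$ by an untwisted fan datum to have $2$ and $3$ as special vertices. The two modules would then be isomorphic. So $A$ is not a clannish algebra with idempotent loops either.

By the proof of Lemma~\ref{lem:twist}, the square $a$ is marked, and its axis is an arc joining the punctures. The shortest coil passes horizontally through $a$, goes round the first puncture, turns in $a$, goes round the second puncture, and passes vertically through $a$. Consider three curves containing it:
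\begin{itemize}
\item $\gamma$ is of row type and runs straight through $xa$;
\item $\gamma'$ is of column type and turns in $ac$;
\item $\gamma''$ is of column type and runs straight through $ac$.
\end{itemize}
The curves $\gamma$ and $\gamma'$ have the same string $a$, with different types, and $M(\gamma'')=D(Ae_4)$. We have $I^*(\gamma)=xa$ and $I^*(\gamma'')=I(\gamma')$. So Theorem~\ref{thm:tau} gives
$$\tau M(\gamma)\cong e_1A,\qquad\tau D(Ae_4)\cong M(\gamma').$$
The curve $\gamma$ has one self-crossing, in the square $a$, while its crossings with $\gamma'$ are exempt. By Corollary~\ref{cor:main},
$$\dim\Hom(M(\gamma),e_1A)=1,\qquad\Hom(M(\gamma'),e_1A)=0.$$

\begin{thebibliography}{QZZ}
\bibitem[AIR]{AIR} T. Adachi, O. Iyama and I. Reiten, $\tau$-tilting theory, Compos. Math. 150 (2014).
\bibitem[AP]{AP} C. Amiot and P.-G. Plamondon, The cluster category of a surface with punctures via group actions, Adv. Math. 389 (2021).
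\bibitem[BS1]{BS1} K. Baur and R. Coelho Sim\~oes, A geometric model for the module category of a gentle algebra, Int. Math. Res. Not. (2021).
\bibitem[BS2]{BS2} K. Baur and R. Coelho Sim\~oes, A geometric model for the module category of a string algebra, arXiv:2403.07810.
\bibitem[B]{B} V. M. Bondarenko, Representations of bundles of semichained sets and their applications, St. Petersburg Math. J. 3 (1992).
\bibitem[Bo]{Bo} K. Bongartz, A generalization of a theorem of M. Auslander, Bull. London Math. Soc. 21 (1989).
\bibitem[BD]{BD} I. Burban and Y. Drozd, On the derived categories of gentle and skew-gentle algebras: homological algebra and matrix problems, arXiv:1706.08358.
\bibitem[BR]{BR} M. C. R. Butler and C. M. Ringel, Auslander-Reiten sequences with few middle terms and applications to string algebras, Comm. Algebra 15 (1987).
\bibitem[CB1]{CB1} W. Crawley-Boevey, Functorial filtrations II: clans and the Gelfand problem, J. London Math. Soc. 40 (1989).
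\bibitem[CB2]{CB2} W. Crawley-Boevey, Tameness of biserial algebras, Arch. Math. 65 (1995).
\bibitem[De]{De} B. Deng, On a problem of Nazarova and Roiter, Comment. Math. Helv. 75 (2000).
\bibitem[FST]{FST} S. Fomin, M. Shapiro and D. Thurston, Cluster algebras and triangulated surfaces. Part I: Cluster complexes, Acta Math. 201 (2008).
\bibitem[G1]{G1} C. Gei{\ss}, Maps between representations of clans, J. Algebra 218 (1999).
\bibitem[G2]{G2} C. Gei{\ss}, On homomorphisms and generically $\tau$-regular components for skewed-gentle algebras, arXiv:2307.10306.
\bibitem[GP]{GP} C. Gei{\ss} and J. A. de la Pe\~na, Auslander-Reiten components for clans, Bol. Soc. Mat. Mexicana 5 (1999).
\bibitem[HZZ]{HZZ} P. He, Y. Zhou and B. Zhu, A geometric model for the module category of a skew-gentle algebra, arXiv:2004.11136.
\bibitem[NR]{NR} L. A. Nazarova and A. V. Roiter, A problem of I. M. Gel'fand, Funct. Anal. Appl. 7 (1973).
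\bibitem[QZZ]{QZZ} Y. Qiu, C. Zhang and Y. Zhou, Two geometric models for graded skew-gentle algebras, arXiv:2212.10369.
\bibitem[QZ]{QZ} Y. Qiu and Y. Zhou, Cluster categories for marked surfaces: punctured case, Compos. Math. 153 (2017).
\bibitem[SW]{SW} A. Skowro\'nski and J. Waschb\"usch, Representation-finite biserial algebras, J. Reine Angew. Math. 345 (1983).
\bibitem[VC]{VC} R. Vila-Freyer and W. Crawley-Boevey, The structure of biserial algebras, J. London Math. Soc. 57 (1998).
\end{thebibliography}

\end{document}
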